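# Time change of the Bakry–Émery condition from a single test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Han–Sturm transformation formula for the curvature-dimension condition under a time change with non-smooth weight $e^{2w}$. We apply Bochner's inequality to $f-(f-s)(h-t)$, average over $s,t$ with Bernstein weights, let $h$ tend to $w$, and complete one square. No Hessian, tangent module or measure-valued $\Gamma_2$ is needed.

## 1. Statement and background

We work under the standing assumptions of Han and Sturm [HS, Assumption 2.1]. Statements and numbering refer to the arXiv version of their paper.

Let $m$ be a $\sigma$-finite Radon measure with full support on a topological space $X$. Let $\mathcal E$ be a strongly local, quasi-regular, symmetric Dirichlet form on $L^2(m)$, with domain $\mathbb V$, carré du champ $\Gamma$, generator $\Delta$ and semigroup $P_t$. Assume that $\mathcal E$ satisfies $\mathrm{BE}(K_0,\infty)$ for some $K_0\in\mathbb R$, and the following completeness condition.

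**(C)** There are compactly supported cut-off functions $\chi_\ell\in\mathbb V$ with $0\le\chi_\ell\uparrow1$ and $\Gamma(\chi_\ell)\to0$ boundedly a.e.

As usual we take the $\chi_\ell$ continuous; the remark ending Section 4 treats the other case. The subscript "loc" means "on a neighbourhood of each compact set". We write $|\nabla f|=\Gamma(f)^{1/2}$.

Definitions 2.2 and 2.6 of [HS] give two forms of the Bakry–Émery condition. For $k\in L^\infty$, the condition $\mathrm{BE}(k,N)$ is

$$\frac12\int\Gamma(f)\,\Delta\varphi\,dm\ \ge\ \int\varphi\Big(\Gamma(f,\Delta f)+k\Gamma(f)+\frac1N(\Delta f)^2\Big)dm \tag{1}$$

for all $f,\varphi\in D(\Delta)$ with $\Delta f\in\mathbb V$, $\varphi\ge0$ and $\varphi,\Delta\varphi\in L^\infty$.

For $k\in L^\infty_{\rm loc}$, the condition $\mathrm{BE}_{\rm loc}(k,N)$ is (1) with the left side replaced by $-\int|\nabla f|\,\Gamma(|\nabla f|,\varphi)\,dm$. It is required for all $f\in D_{\rm loc}(\Delta)\cap L^\infty_{\rm loc}$ with $\Delta f\in\mathbb V_{\rm loc}$, and all compactly supported $0\le\varphi\in\mathbb V\cap L^\infty$ with $\Gamma(\varphi)\in L^\infty$. It includes the assertion that $|\nabla f|\in\mathbb V_{\rm loc}$.

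For $w\in L^\infty_{\rm loc}$ put $m'=e^{2w}m$. The *time-changed form* is $\mathcal E'(f)=\int\Gamma(f)\,dm$ on $\mathbb V'=\mathbb V^e\cap L^2(m')$, where $\mathbb V^e$ is the extended Dirichlet space. It is a strongly local Dirichlet form on $L^2(m')$ [CF, Chapter 5], with carré du champ $\Gamma'=e^{-2w}\Gamma$.

**Theorem 1.** *Let $1\le N<N'\le\infty$ and*
$$c=\frac{(N-2)(N'-2)}{N'-N}\qquad(c=N-2\ \text{ if }N'=\infty).$$
*Let $k,k'\in L^\infty_{\rm loc}$, and let $\mathcal E$ satisfy $\mathrm{BE}_{\rm loc}(k,N)$, or $\mathrm{BE}(k,N)$ with $k$ bounded. Suppose that $w\in\mathbb V_{\rm loc}\cap L^\infty_{\rm loc}$ satisfies*

$$\Delta w\le k-c\,\Gamma(w)-e^{2w}k' \tag{2}$$

*weakly, that is, when tested against compactly supported $0\le\varphi\in\mathbb V\cap L^\infty$. Then:*

*(a) $\mathcal E'$ satisfies $\mathrm{BE}_{\rm loc}(k',N')$.*

*(b) If $k'$ is bounded and $\mathcal E'$ satisfies (C), then $\mathcal E'$ satisfies $\mathrm{BE}(k',N')$.*

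Han and Sturm assume that the Laplacian of $w$ is a measure with nonpositive singular part, and that $k'\le e^{-2w}[k-c\Gamma(w)-\Delta_{ac}w]$. This implies (2). So part (a) contains their main result, Theorem 1.1, with the condition for $k'\in L^\infty_{\rm loc}$ as they define it.

If $k'\ge K'\in\mathbb R$, then (2) also holds with $K'$. When $\mathcal E'$ satisfies (C), part (b) then gives $\mathrm{BE}(K',N')$. By [AGS, Corollary 2.3], this is equivalent to the gradient estimate
$$\Gamma'(P'_tf)+\frac{1-e^{-2K't}}{N'K'}(\Delta'P'_tf)^2\le e^{-2K't}P'_t\Gamma'(f),\qquad f\in\mathbb V'.$$

The metric version is the following.

**Corollary 2.** *Let $(X,d,m)$ be an $\mathrm{RCD}(K,N)$ space. Let $w\in\mathbb V_{\rm loc}\cap L^\infty_{\rm loc}$ satisfy (2) with $k=K$ and $k'=K'$, and put*
$$d'(x,y)=\sup\{\phi(x)-\phi(y):\ \phi\in\mathbb V_{\rm loc}\cap C(X),\ |\nabla\phi|\le e^w\text{ a.e.}\}.$$
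*If $(X,d')$ is complete, then $(X,d',m')$ is an $\mathrm{RCD}(K',N')$ space.*

The global statements in [HS] (Corollary 1.2 and Theorems 1.4 and 2.17) do not mention completeness of the new space. **They are false without it**, as Section 6 shows. Completeness is automatic if $w$ is bounded below, and part (a) does not need it.

### Previous proofs

Sturm [S18] found the formula for diffusion operators on an algebra of smooth functions. Carron, Mondello and Tewodrose [CMT, §2.3] give a short proof on Riemannian manifolds, using the traceless Hessian. Both arguments are pointwise and require a smooth weight. Han [H19] treated bounded regular weights on RCD spaces.

The proof of the general theorem in [HS] rests on three earlier developments:

- Savaré's measure-valued $\Gamma_2$, built with capacity theory [Sa];
- Gigli's tangent module, its dimensional decomposition, and the Hessian [G];
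- Han's improved Bochner inequality, involving the Hessian, its trace and the local dimension [H18].

It then computes in a measurable orthonormal frame.

Later extensions cover Lipschitz weights with distribution-valued bounds [S20] and tamed spaces [BRRT]. The authors of the latter describe their proof as essentially that of [HS].

### What is new

Section 3 replaces those three developments and the frame computation. Testing Bochner's inequality on quadratic polynomials is Bakry's idea [B], and our test function belongs to the family used pointwise in [S18, Theorem 3.1]. The final completion of a square is as in [CMT]. There are two new points.

1. The first two moments of the binomial distribution justify "evaluation at $s=f(x)$" for arbitrary linear functionals (Lemma 3). So $\Gamma_2(f)$ needs neither point values nor a representing measure.
2. The resulting inequality contains an auxiliary function $h$ only through its first derivatives. Time change acts on it by the translation $h\mapsto h+w$ (formula (6)).

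Apart from basic Dirichlet form calculus, the proof of Theorem 1 quotes only the Lipschitz regularization of $P_t$. It includes the range $1\le N<2$, which is stated in [HS, Theorem 1.1] but excluded from the proofs there. Corollary 2 also drops their assumption that $w$ is continuous a.e.

## 2. Notation and test functions

Let $\mathcal B=\mathbb V_{\rm loc}\cap L^\infty_{\rm loc}$, and let $\mathcal A$ be the set of compactly supported elements of this algebra. A *cut-off* is a function $\chi\in\mathcal A$ with $0\le\chi\le1$ and $\Gamma(\chi)\in L^\infty$. For large $\ell$, the cut-off $\min(2\chi_\ell,1)$ equals $1$ near any given compact set.

Since $\mathbb V=\mathbb V^e\cap L^2(m)$, the spaces $\mathbb V$ and $\mathbb V'$ have the same compactly supported elements. Hence the cut-offs and the spaces $\mathbb V_{\rm loc},\mathcal A,\mathcal B$ are the same for both forms.

A *distribution* is any linear functional $T$ on $\mathcal A$; no continuity is required. We write $T\ge0$ if $T(\varphi)\ge0$ for all $\varphi\ge0$. For $u\in\mathcal B$ we set $(uT)(\varphi)=T(u\varphi)$. Functions in $L^1_{\rm loc}$ act by integration against $m$, and for them this order is the a.e. order.

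For $u\in\mathbb V_{\rm loc}$, define $(\Delta u)(\varphi)=-\int\Gamma(u,\varphi)\,dm$. The Leibniz and chain rules for $\Gamma$ give

$$\Delta(uv)=u\Delta v+v\Delta u+2\Gamma(u,v),\qquad \Delta e^u=e^u(\Delta u+\Gamma(u))\qquad(u,v\in\mathcal B). \tag{3}$$

Put $R_\varepsilon=(1-\varepsilon\Delta)^{-1}$ and
$$\mathcal T=\{f\in D(\Delta):\ f,\ \Gamma(f),\ \Delta f\in L^\infty,\ \ \Delta f\in\mathbb V\}.$$
We use two standard consequences of $\mathrm{BE}(K_0,\infty)$.

**(F1)** *If $g\in L^2\cap L^\infty$ and $t>0$, then $\Gamma(P_tg)\in L^\infty$* [AGS, Corollary 2.3].

Thus $P_tR_1g\in\mathcal T$, and $(1-\Delta)\mathcal T$ is dense in $L^2$. So $\mathcal T$ is dense in $D(\Delta)$ for the graph norm, and hence in $\mathbb V$.

**(F2)** *If $f\in\mathcal T$, then $u=\Gamma(f)\in\mathbb V$* [Sa, Lemma 3.2].

Indeed, $u$ and $\Gamma(f,\Delta f)$ lie in $L^2$. So $\mathrm{BE}(K_0,\infty)$ with $\varphi=R_\varepsilon u$ bounds $-\int u\,\Delta R_\varepsilon u\,dm$ uniformly in $\varepsilon$, and the spectral theorem gives $u\in\mathbb V$. By polarization and (3), $\mathcal T$ is an algebra.

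For $g\in\mathcal T+\mathbb R$, the curvature hypothesis of Theorem 1 now gives the inequality of distributions

$$\Gamma_2(g):=\tfrac12\Delta\Gamma(g)-\Gamma(g,\Delta g)\ \ge\ k\Gamma(g)+\tfrac1N(\Delta g)^2. \tag{4}$$

To see this, approximate $0\le\varphi\in\mathcal A$ in $\mathbb V$ by admissible functions. Under $\mathrm{BE}_{\rm loc}$ use $\chi P_t\varphi$, with a cut-off $\chi=1$ on $\operatorname{supp}\varphi$. Under $\mathrm{BE}$ use $R_\varepsilon\varphi$.

## 3. The transformation formula for test functions

**Lemma 3 (freezing).** *Let $f,h\in\mathcal B$ be bounded and let $T_{ij}$ be distributions. If*
$$\sum_{i,j=0}^2(f-s)^i(h-t)^j\,T_{ij}\ge0\qquad\text{for all }s,t\in\mathbb R,$$
*then $T_{00}\ge0$.*

*Proof.* Treat the two variables in turn. It suffices to show that $T_0\ge0$ whenever $T_0+(f-s)T_1+(f-s)^2T_2\ge0$ for all $s$. After an affine change we may assume $0\le f\le1$. Multiply the inequality for $s=i/n$ by $\binom ni f^i(1-f)^{n-i}$ and sum over $0\le i\le n$. The mean and variance of the binomial distribution give
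$$T_0+\tfrac1n f(1-f)\,T_2\ge0.$$
Evaluate at a fixed $\varphi\ge0$ and let $n\to\infty$. ∎

**Lemma 4.** *For $f\in\mathcal T$ and $h\in\mathbb V_{\rm loc}$, put*
$$Q(f,h)=\Gamma_2(f)-2\Gamma(h,\Gamma(f))+2\Gamma(f)\Gamma(h)+2\Gamma(f,h)^2.$$
*Then*

$$Q(f,h)\ \ge\ k\Gamma(f)+\tfrac1N\big(\Delta f-2\Gamma(f,h)\big)^2. \tag{5}$$

*Proof.* Evaluated at a fixed $\varphi\in\mathcal A$, both sides depend on $h$ only near $\operatorname{supp}\varphi$. They are continuous in $h\in\mathbb V$, because $\Gamma(f)\in\mathbb V\cap L^\infty$. So we may assume $h\in\mathcal T$.

Write $F=f-s$, $H=h-t$, $u=\Gamma(f)$ and $p=\Gamma(f,h)$. Apply (4) to $g=f-FH$. We have
$$\begin{aligned}
\Gamma(g,\cdot)&=(1-H)\Gamma(f,\cdot)-F\,\Gamma(h,\cdot),\\
\Gamma(g)&=(1-H)^2u-2(1-H)Fp+F^2\Gamma(h),\\
\Delta g&=(1-H)\Delta f-F\Delta h-2p.
\end{aligned}$$
By (3), each term of (4) expands as a polynomial of degree at most two in $F,H$. Its coefficients are distributions independent of $s,t$. Write $\equiv$ for equality of constant coefficients, and put $Z=u\Delta h+p\Delta f+2\Gamma(f,p)$. Then
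$$\begin{aligned}
\tfrac12\Delta\Gamma(g)&\equiv\tfrac12\Delta u-2\Gamma(h,u)+2u\Gamma(h)+2p^2-Z,\\
\Gamma(g,\Delta g)&\equiv\Gamma(f,\Delta f)-Z.
\end{aligned}$$
Hence $\Gamma_2(g)\equiv Q(f,h)$. Also $\Gamma(g)\equiv u$ and $(\Delta g)^2\equiv(\Delta f-2p)^2$. Lemma 3 gives (5). ∎

**Lemma 5.** *For $f\in\mathcal T$ we have $c\,\Gamma(f,w)^2\le c\,\Gamma(f)\Gamma(w)$ a.e.*

*Proof.* If $N\ge2$, then $c\ge0$ and this is the Cauchy–Schwarz inequality. For $N<2$ we show that equality holds.

Let $h\in\mathcal T$, and let $G$ be the $2\times2$ Gram matrix of $f,h$ with respect to $\Gamma$. Take $g=\frac12(F^2+H^2)$, so that $\Gamma(g)=F^2\Gamma(f)+2FH\Gamma(f,h)+H^2\Gamma(h)$. Then
$$\Gamma(g,\cdot)\equiv0,\qquad \Delta g\equiv\operatorname{tr}G,\qquad \tfrac12\Delta\Gamma(g)\equiv\operatorname{tr}(G^2).$$
By (4) and Lemma 3, $\operatorname{tr}(G^2)\ge(\operatorname{tr}G)^2/N$ a.e.

Apply this to all pairs of rational linear combinations of $f,h$. Off a single null set, the inequality then holds for $AGA^{\mathsf T}$ for every rational, and hence every real, $2\times2$ matrix $A$. If $G$ were invertible at such a point, $A=G^{-1/2}$ would give $2\ge4/N$, a contradiction. So $\det G=0$ a.e. By density and locality, this extends to $h=w$. ∎

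Define $\Delta'=e^{-2w}\Delta$ as a distribution. For $f\in\mathcal T$, both $\Gamma'(f)$ and $\Delta'f$ lie in $\mathcal B$. So the formulas above, with $\Gamma',\Delta'$ in place of $\Gamma,\Delta$, define distributions $\Gamma_2'(f)$ and $Q'(f,h)$.

**Proposition 6.** *For $f\in\mathcal T$ and $h\in\mathbb V_{\rm loc}$,*
$$Q'(f,h)\ \ge\ k'\Gamma'(f)+\tfrac1{N'}\big(\Delta'f-2\Gamma'(f,h)\big)^2.$$
*In particular, $h=0$ gives $\Gamma_2'(f)\ge k'\Gamma'(f)+\frac1{N'}(\Delta'f)^2$.*

*Proof.* Put $u=\Gamma(f)$, $a=\Delta f-2\Gamma(f,h)$ and $b=\Gamma(f,w)$. By (3) and the Leibniz rule,
$$\begin{aligned}
e^{4w}\Gamma_2'(f)&=\Gamma_2(f)-2\Gamma(w,u)+2u\Gamma(w)-u\Delta w+2b\Delta f,\\
e^{4w}\Gamma'(h,\Gamma'(f))&=\Gamma(h,u)-2u\Gamma(h,w).
\end{aligned}$$
Therefore

$$e^{4w}Q'(f,h)=Q(f,h+w)-u\Delta w+2ab-2b^2. \tag{6}$$

Lemma 4 gives $Q(f,h+w)\ge ku+(a-2b)^2/N$. With $\theta=\frac1N-\frac1{N'}>0$, we have the identity
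$$\frac{(a-2b)^2}{N}+2ab-2b^2=\frac{a^2}{N'}-cb^2+\theta\Big(a+\frac{N-2}{N\theta}\,b\Big)^2.$$
Drop the last square, then use Lemma 5 and (2):
$$e^{4w}Q'(f,h)\ \ge\ u\big(k-c\Gamma(w)-\Delta w\big)+\frac{a^2}{N'}\ \ge\ e^{2w}k'u+\frac{a^2}{N'}.$$
Multiply by $e^{-4w}$. ∎

## 4. Proof of Theorem 1

It remains to enlarge the class of functions $f$. Put
$$\mathcal D=\{f\in\mathbb V_{\rm loc}:\ \Delta f\in L^2_{\rm loc}\}.$$
This space contains $D_{\rm loc}(\Delta')$, where the generator of $\mathcal E'$ agrees with the distribution $e^{-2w}\Delta$. For $f\in\mathcal D$, truncation extends integration by parts to all compactly supported elements of $\mathbb V$.

**Lemma 7.** *For $f\in\mathcal D$ and compact $E$, there are $f_n\in\mathcal T$ with*
$$\int_E\big(\Gamma(f_n-f)+(\Delta f_n-\Delta f)^2\big)\,dm\to0.$$

*Proof.* Take a cut-off $\chi=1$ on $E$. After changing $f$ outside a neighbourhood of $\operatorname{supp}\chi$, we may assume $f\in\mathbb V$. Put
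$$g=1_{\operatorname{supp}\chi}\Delta f,\qquad f_\varepsilon=R_\varepsilon(f-\varepsilon g)\in D(\Delta),\qquad r=f_\varepsilon-f.$$
Since $f\in\mathbb V$ and $g\in L^2$, the spectral theorem gives $\mathcal E(r)+\varepsilon^{-1}\|r\|_2^2\to0$. On $\operatorname{supp}\chi$ we have $\Delta r=r/\varepsilon$. Hence
$$\int\chi^2(\Delta r)^2dm=-\frac1\varepsilon\mathcal E(r,\chi^2r)\le\frac1\varepsilon\int r^2\Gamma(\chi)\,dm\to0.$$
Finally, approximate $f_\varepsilon$ in the graph norm by elements of $\mathcal T$. ∎

Since $w$ is locally bounded, the same convergence holds for $\Gamma',\Delta',m'$.

**For the rest of this section we drop the primes.** Thus $\mathcal E,\mathbb V,\Gamma,\Delta,Q,m,k,N$ refer to the time-changed structure, while $\mathcal T$ and $\mathcal D$ keep their meaning. To test a distribution with $\varphi$ now means to evaluate it at $e^{2w}\varphi$. This gives the usual integration by parts for the new measure.

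**Step 1: an energy bound.** Let $f\in\mathcal T$, $v=\sqrt{\Gamma(f)+\varepsilon}$ and $h=\frac12\log v$. Then $\Gamma(h,\Gamma(f))=\Gamma(v)$ and
$$2\Gamma(f)\Gamma(h)+2\Gamma(f,h)^2\le4\Gamma(f)\Gamma(h)\le\Gamma(v).$$
So Proposition 6 gives $\Gamma_2(f)\ge k\Gamma(f)+\Gamma(v)$. Testing with $\chi^2$, where $\chi$ is a cut-off, yields
$$\mathcal E(\chi v)\le\int\Big(v^2\Gamma(\chi)+\chi^2(\Delta f)^2+2\chi\,\Delta f\,\Gamma(f,\chi)-k\chi^2\Gamma(f)\Big)dm.$$
Apply Cauchy–Schwarz and let $\varepsilon\to0$. By lower semicontinuity, $\chi|\nabla f|\in\mathbb V$ and

$$\mathcal E(\chi|\nabla f|)\le\int\Big(2\chi^2(\Delta f)^2+\big(2\Gamma(\chi)-k\chi^2\big)\Gamma(f)\Big)dm. \tag{7}$$

Now let $f\in\mathcal D$, and take $f_n$ from Lemma 7 with $E=\operatorname{supp}\chi$. Then $\chi|\nabla f_n|\to\chi|\nabla f|$ in $L^2$, and by (7) also weakly in $\mathbb V$. Hence (7) holds for every $f\in\mathcal D$, and $|\nabla f|\in\mathbb V_{\rm loc}$.

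**Step 2: proof of (a).** Write $v=|\nabla f|$. For $f\in\mathcal T$ and $0\le\varphi\in\mathcal A$, Proposition 6 with $h=0$ reads

$$\int\Big(-v\,\Gamma(v,\varphi)+\Delta f\,\Gamma(f,\varphi)+\varphi(\Delta f)^2\Big)dm\ \ge\ \int\varphi\Big(kv^2+\frac{(\Delta f)^2}N\Big)dm. \tag{8}$$

For $f\in\mathcal D$, take a cut-off $\chi=1$ on $\operatorname{supp}\varphi$ and $f_n$ as in Step 1. Inequality (8) passes to the limit provided that

$$\int\Gamma(f_n-f)\,\Gamma(\varphi)\,dm\to0. \tag{9}$$

Indeed, with $v_n=|\nabla f_n|$, condition (9) gives $v_n|\nabla\varphi|\to v|\nabla\varphi|$ and $\Gamma(f_n,\varphi)\to\Gamma(f,\varphi)$ strongly in $L^2$, while $\chi v_n\to\chi v$ weakly in $\mathbb V$.

If $\Gamma(\varphi)$ is bounded, (9) is immediate. If also $\Delta f\in\mathbb V_{\rm loc}$, integrating by parts against $\varphi\Delta f$ gives

$$\int\big(\Delta f\,\Gamma(f,\varphi)+\varphi(\Delta f)^2\big)dm=-\int\varphi\,\Gamma(f,\Delta f)\,dm. \tag{10}$$

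Together, (8) and (10) prove (a).

**Step 3: proof of (b).** Let $f,\varphi$ be as in (1), and let $\chi_\ell$ be the cut-offs in (C) for the new form. By (7) with $\chi=\chi_\ell$, we have $v\in\mathbb V$. For bounded $z\in\mathbb V$,
$$\int z^2\Gamma(\varphi)\,dm=-\int z^2\varphi\Delta\varphi\,dm-2\int z\varphi\,\Gamma(z,\varphi)\,dm.$$
Cauchy–Schwarz and truncation give

$$\int z^2\Gamma(\varphi)\,dm\le C_\varphi\|z\|_{\mathbb V}^2\qquad\text{for all }z\in\mathbb V. \tag{11}$$

Fix $\ell$, a cut-off $\chi=1$ on $\operatorname{supp}\chi_\ell$, and $f_n$ as in Step 1. By (7) applied to $f_n-f$, we have $\chi|\nabla(f_n-f)|\to0$ in $\mathbb V$. So (11) gives (9), and hence (8), with $\chi_\ell\varphi$ in place of $\varphi$.

The functions $v$, $|\nabla v|$ and $\Delta f$ lie in $L^2$, and so does $v|\nabla\varphi|$ by (11). Dominated convergence as $\ell\to\infty$ therefore gives (8) for $\varphi$ itself. The same bounds justify (10) and the identity
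$$-\int v\,\Gamma(v,\varphi)\,dm=\frac12\int v^2\Delta\varphi\,dm,$$
by truncation of $\Delta f$ and of $v$ respectively. This proves (1). ∎

*Remark.* Continuity of the $\chi_\ell$ was used only to find a cut-off equal to $1$ near a given compact set. Without it, replace "compact set" throughout by "set on which some cut-off equals $1$". If $\varphi\in\mathcal A$ has bounded $\Gamma(\varphi)$, then $(\varphi-\varepsilon)^+$ vanishes outside such a set, as does $(2\chi_\ell-1)^+$. So (b) is unchanged. The inequality in (a) follows as $\varepsilon\to0$ whenever its left side is absolutely convergent.

## 5. Proof of Corollary 2

We use the known passage from Bakry–Émery to RCD. Consider a regular, strongly local Dirichlet form with carré du champ that satisfies $\mathrm{BE}(K,N)$, where $1<N\le\infty$. Let $\rho$ be its intrinsic distance, and assume:

1. $\rho$ is finite and proper, induces the topology, and satisfies $\Gamma(\rho(x,\cdot))\le1$.
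2. Every $f\in\mathbb V$ with bounded $\Gamma(f)$ has a continuous representative.
3. For $f$ in a dense subset of $\mathbb V$, there are $f_n\in\mathbb V\cap C_b$ and bounded upper semicontinuous $g_n\ge|\nabla f_n|$ with $f_n\to f$ in $L^2$ and $\limsup\int g_n^2\,dm\le\mathcal E(f)$.
4. $\int e^{-C\rho(x_0,\cdot)^2}dm<\infty$ for some $C$ and $x_0$.

Then the form is the Cheeger energy of $(X,\rho,m)$, and this space is $\mathrm{RCD}(K,N)$. See [AGS, Theorems 3.14 and 4.17] for the identification and for $N=\infty$. For finite $N$ see [EKS, §4], together with [CM, L] for $\mathrm{RCD}^*=\mathrm{RCD}$.

The given space $(X,d,m)$ is proper and has the Sobolev-to-Lipschitz property. Its Cheeger energy is regular and satisfies $\mathrm{BE}(K,N)$ [EKS], so Theorem 1 applies. The time-changed form is again regular [CF, Chapter 5]. We check the conditions above for it.

**Conditions 1 and 2.** Since $w$ is locally bounded, the Sobolev-to-Lipschitz property gives condition 2. It also shows that $d'$ is finite and locally bi-Lipschitz to $d$. An intrinsic distance that induces the topology is a length distance, and its distance functions have carré du champ at most $1$ [S94, St]. As $d'$ is complete, it is proper by the Hopf–Rinow theorem.

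The functions $\chi_\ell=(1-d'(x_0,\cdot)/\ell)^+$ now give (C) for $\mathcal E'$. So Theorem 1(b) yields $\mathrm{BE}(K',N')$. We again drop the primes, except on $d'$.

**Condition 3.** By (F1) and condition 2, $P_t$ maps $L^2\cap L^\infty$ into $C_b$. The functions $f\in\mathbb V$ with $f$ and $\Gamma(f)$ bounded are dense. For such $f$, the gradient estimate lets us take $f_n=P_{1/n}f$ and $g_n^2=e^{-2K/n}P_{1/n}\Gamma(f)$.

**Condition 4.** We use the classical reverse logarithmic Sobolev argument [BGL, §5.5]. Picerni [P] shows by this route that the volume condition is redundant in general.

For $g\in\mathcal A$, the bound $\Gamma(P_s\chi_\ell)\le e^{-2Ks}\ell^{-2}$ gives
$$\int g(\chi_\ell-P_t\chi_\ell)\,dm=\int_0^t\mathcal E(g,P_s\chi_\ell)\,ds\to0.$$
So $P_t1=1$. For a conservative, quasi-regular, strongly local form, $\mathrm{BE}(K,\infty)$ implies $|\nabla P_sg|\le e^{-Ks}P_s|\nabla g|$ for $g\in\mathbb V$ [Sa, Corollary 3.5].

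Let $B$ be a ball and $0<\varepsilon<\frac12$. Put $u_t=\varepsilon+\frac12P_t1_B$ and $\gamma=\int_0^1e^{2Ks}ds$. Differentiating $P_s(u_{1-s}\log u_{1-s})$ in $s$ and using Cauchy–Schwarz, we get
$$\begin{aligned}
-u_1\log u_1&\ge P_1(u_0\log u_0)-u_1\log u_1=\int_0^1P_s\Big(\frac{\Gamma(u_{1-s})}{u_{1-s}}\Big)ds\\
&\ge\int_0^1\frac{(P_s|\nabla u_{1-s}|)^2}{u_1}\,ds\ \ge\ \gamma\,\frac{\Gamma(u_1)}{u_1}.
\end{aligned}$$
Thus the continuous function $\sqrt{-\log u_1}$ is $(4\gamma)^{-1/2}$-Lipschitz for $d'$. Choose $x_0$ with $P_11_B(x_0)>0$ and let $\varepsilon\to0$. This gives $P_11_B\ge e^{-C(1+d'(x_0,\cdot)^2)}$ for some $C$. Since $P_11_B$ is integrable, condition 4 follows. ∎

## 6. The global statements need completeness

Let $X$ be the unit disc with the hyperbolic metric $4(1-|z|^2)^{-2}|dz|^2$. It is an $\mathrm{RCD}(-1,2)$ space. The function $w=\log\frac{1-|z|^2}{2}$ satisfies $\Delta w=-1$. Since $c=0$ for $N=2$, the hypotheses of [HS] hold with $K'=0$ and any $N'>2$.

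The new space is the open Euclidean disc with Lebesgue measure, which is not complete. The form $\mathcal E'$ is the Dirichlet integral on $H_0^1$. Let $f=\varphi>0$ be its first eigenfunction, with $\Delta'f=-\lambda f$. Then
$$\frac12\int\Gamma'(f)\Delta'\varphi\,dm'-\int\varphi\,\Gamma'(f,\Delta'f)\,dm'=\frac\lambda2\int f\,\Gamma'(f)\,dm'=\frac{\lambda^2}4\int f^3\,dm'.$$
The global condition $\mathrm{BE}(0,3)$ would require this to be at least $\frac{\lambda^2}3\int f^3\,dm'$. So that condition fails, and the equivalent gradient estimate fails with it. The local condition holds, as Theorem 1(a) asserts.
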